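\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
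\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Generators of non-polynomial functors and Segre classes]{Generators of non-polynomial functors of projective modules and vanishing of Segre classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal bound for the number of generators of an arbitrary functor of a rank $n$ projective module with $n+t$ generators, when $t$ is even and the ring contains an infinite field. For odd $t$ we show that Segre classes do not determine this bound, answering a question of First, Lee, May and Spirovski. We also treat, for all $t$, polynomial functors of several modules and endomorphism modules.
\end{abstract}

\maketitle

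\section{Introduction}

Let $R$ be a commutative ring and let $P$ be a projective $R$-module of rank $n$ generated by $n+t$ elements. A representation $\GL_n \to \GL_N$ over $\Z$, which we call a \emph{functor} $S$, turns $P$ into a projective module $S(P)$ of rank $N$, and one would like to bound its minimal number of generators $\gen S(P)$. Forster's theorem \cite{fo} gives $N+\dim R$ when $R$ is noetherian, but there are also bounds that do not depend on $R$. These were studied by First, Lee, May and Spirovski \cite{flms}. Using \cite{aoss}, they prove that $\gen S(P) \le N+nt$ if $R$ contains a field, and for \emph{polynomial} $S$ they find the optimal bound over infinite fields \cite[Thms.~6.1 and 1.2]{flms}. Their lower bound comes from reading a Segre number of a globally generated bundle as the degree of a projective variety.

As soon as duals are allowed, global generation is lost and this argument does not apply. In \cite[\S 1.4]{flms} three problems are posed:
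\begin{itemize}
\item[(A)] Find the optimal bound for polynomial functors of several modules.
\item[(B)] Find it for non-polynomial functors, and in particular for $P \oplus P^*$ when $n=1$ and for $P \otimes P^*$ when $n \ge 3$.
\item[(C)] Decide whether, as in the polynomial case, the optimal bound is always given by the last non-zero Segre class of the universal example.
\end{itemize}
We solve (A) and (C). We solve (B) for every functor when $t$ is even, and for the two functors above for every $t$, with one exception in characteristic $2$. The main tool is a formula expressing the Segre classes as Gaussian integrals of the moment map of the representation, see Proposition \ref{gauss}.

To state the results, let $S$ be a functor of modules $P_1, \ldots, P_q$ of ranks $n_1, \ldots, n_q$, that is a representation $\prod_i \GL_{n_i} \to \GL_N$ over $\Z$. For a ring $k$ and $t=(t_1, \ldots, t_q)$ we set
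$$g_k(S,t)=\max \ \gen S(P_1, \ldots, P_q)-N,$$
the maximum being over all non-zero $k$-algebras $R$ and all $P_i$ with $\gen P_i \le n_i+t_i$. Given a complex representation $V$ of $\GL_n$, let $V'$ be the sum of its non-trivial irreducible subrepresentations and let $U=\CC^n$. Define
\begin{equation}
\label{erre}
r(V)=\begin{cases}
a+b & \text{if } V' \cong U^{\oplus a} \oplus (U^*)^{\oplus b} \text{ and } a+b<n,\\
n-1 & \text{if } n \ge 3 \text{ and } V' \text{ or its dual is } \Lambda^{n-1}U, \text{ or is } \Lambda^2U \text{ with } n \text{ odd},\\
n & \text{otherwise.}
\end{cases}
\end{equation}
We write $V_i$ for the complexification of $S$ regarded as a representation of $\GL_{n_i}$, and we set $r_i=r(V_i)$.

\begin{bthm}
\label{main}
Let $k$ be an infinite field and let $S$ be a functor. Let $I$ be the set of indices $i$ such that $t_i$ is odd, $r_i=n_i$, and neither $V_i$ nor $V_i^*$ is polynomial. Then
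$$\sum_{i=1}^q r_it_i-\sum_{i \in I}n_i \le g_k(S,t) \le \sum_{i=1}^q r_it_i.$$
In particular $g_k(S,t)=\sum_i r_it_i$ in each of the following cases:
\begin{itemize}
\item[(i)] $S$ is arbitrary and all $t_i$ are even.
\item[(ii)] $S$ is polynomial and $t$ is arbitrary.
\end{itemize}
\end{bthm}

Case (ii) is proved in \cite{flms} when $q=1$, for direct sums and tensor products, and for the functors called essential there. Some instances of Theorem \ref{main} are worked out in Section \ref{esempi}.

The upper bound rests on the following form of Forster's theorem, in which the dimension of the ring is replaced by that of any scheme from which the module is pulled back. For smooth varieties over a field, a bound of this kind is obtained in \cite{aoss} by motivic methods. Our proof uses only commutative algebra, and needs neither smoothness nor a base field.

\begin{bthm}
\label{forster}
Let $X$ be a noetherian scheme of finite dimension with an ample line bundle, let $\cE$ be a rank $N$ vector bundle on $X$ and let $f: \Spec R \to X$ be a morphism. Then $\gen f^*\cE \le N+\dim X$.
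\end{bthm}

\begin{bcor}
\label{anelli}
For every functor $S$ we have $g_{\Z}(S,t) \le \sum_i n_it_i+1$. If $r_i=n_i$ for all $i$ and $I=\emptyset$, then $g_k(S,t)=\sum_i n_it_i$ for every field $k$, finite or not.
\end{bcor}

Over arbitrary rings the previous bound, for $q=1$, was $2nt+1$ \cite[Thm.~6.1]{flms}. It is conjectured in \cite[Conj.~6.6]{flms} that the bounds known over large fields hold in general. We do not prove that conjecture.

Next, we consider the two functors named in (B).

\begin{bthm}
\label{due}
Let $q=1$ and $t \ge 1$. We have:
\begin{itemize}
\item[(i)] If $n=1$ and $S(P)=P \oplus P^*$, then $g_k(S,t)=2\lfloor t/2 \rfloor$ for every non-zero ring $k$.
\item[(ii)] If $n \ge 2$ and $S(P)=P \otimes P^*$, then $g_k(S,t)=2\lfloor nt/2 \rfloor$ for every field $k$, provided that ${\rm char}(k) \ne 2$ when $nt$ is odd.
\end{itemize}
\end{bthm}

In the case left out in (ii) we only get that $g_k(S,t) \in \{nt-1,nt\}$.

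All the exact values above coincide with the degree of the last non-zero Segre class of $S(\cU)$, where $\cU$ is the universal quotient on a Grassmannian (or on a product of them). This is not a general fact, so that the answer to (C) is negative.

\begin{bthm}
\label{contro}
Let $q=1$, $n=2$ and $t=3$. There is a functor $S$, direct sum of copies of $P \otimes P^*$, of $P^*$ and of powers of $\det P$, such that $s_j(S(\cU))=0$ for all $j>4$, while $g_k(S,3) \ge 5$ for every field $k$ of characteristic $0$.
\end{bthm}

The obstruction is Rokhlin's theorem on spin four-manifolds. For general $S$ and odd $t$ we have no formula beyond the two inequalities of Theorem \ref{main}, and by Theorem \ref{contro} such a formula must involve more than the vanishing of Segre classes.

\section{Notation}

The following conventions are in force in all sections.

\begin{notation}
\label{nota}
\hskip 3cm
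\begin{itemize}
\item Rings are commutative, and projective modules are finitely generated of constant rank.
\item $\Gr(n,m)$ is the Grassmannian of rank $n$ quotients of $\cO^{\oplus m}$.
\item $G=\prod_i \Gr(n_i,n_i+t_i)$, taken over $k$, and $d=\sum_i n_it_i$ is its relative dimension.
\item $\cU=(\cU_1, \ldots, \cU_q)$ are the universal quotients on $G$.
\item $h_j$ and $s_\lambda$ are the complete symmetric and the Schur polynomials. They are evaluated on a square matrix through its eigenvalues, and on a vector bundle through its Chern roots.
\item $s(\cE)=c(\cE^*)^{-1}$ is the total Segre class, so that its component of degree $j$ is $s_j(\cE)=h_j(\cE)$.
\item A \emph{Jouanolou torsor} over a scheme $X$ is an affine scheme $J \to X$ which is a torsor under a vector bundle on $X$.
\end{itemize}
\end{notation}

A Jouanolou torsor exists if $X$ is noetherian with an ample line bundle \cite[Prop.~4.4]{we}. Every morphism from an affine scheme to $X$ lifts to it.

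\section{Definitions and preliminary results}

\subsection{Segre classes and generators}

Modules $P_i$ with $n_i+t_i$ generators are pull-backs of the $\cU_i$ by a morphism $\Spec R \to G$, and this lifts to a Jouanolou torsor $J$ over $G$. Hence
\begin{equation}
\label{univ}
g_k(S,t)=\gen S(\cU)_{|J}-N.
\end{equation}
When $k$ is a field, $\CH^*(J)=\CH^*(G)$ has a basis given by the classes $\prod_i s_{\lambda_i}(\cU_i)$, where $\lambda_i$ has at most $n_i$ parts, all at most $t_i$. The remaining products of Schur classes are zero \cite[\S 14.7]{fu}.

The next lemma is standard. For (i) see also \cite[Prop.~3.4]{flms}.

\begin{lemma}
\label{segre}
Let $k$ be a field. We have:
\begin{itemize}
\item[(i)] If $s_j(S(\cU)) \ne 0$, then $g_k(S,t) \ge j$.
\item[(ii)] Let $k$ be infinite, let $e \ge 0$ and let $\cE$ be a globally generated bundle of rank $N$ on $G$ with $s_j(\cE)=0$ for all $j>e$. Then $\cE$ is generated by $N+e$ sections.
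\end{itemize}
\end{lemma}
\begin{proof}
If $\mathcal K$ is the kernel of a surjection $\cO_J^{\oplus (N+e)} \to S(\cU)_{|J}$, then $s(S(\cU))=c(\mathcal K^*)$ vanishes in degrees larger than $e$. This gives (i). As for (ii), let $\xi$ be the tautological class on $\pi: \PP(\cE) \to G$. We have $\pi_*(\xi^{N+e+l})=s_{e+1+l}(\cE)=0$ for all $l \ge 0$, hence $\xi^{N+e}=0$ by the projective bundle formula. Therefore the image of the morphism defined by $|\xi|$ has dimension less than $N+e$, and $N+e$ general sections have no common zero on $\PP(\cE)$.
\end{proof}

\subsection{The moment map}

\begin{defi}
Let $\rho$ be a complex representation of $\prod_i \GL_{n_i}$ on $V$. Fix a Hermitian product on $V$, linear in the first argument and invariant under $K=\prod_i {\rm U}(n_i)$. For $v \in V$ let $\mu_i(v)$ be the $n_i \times n_i$ matrix such that
$$\tr(\mu_i(v)A)=\langle d\rho(A)v,v \rangle \quad \text{for all } A \in \mathfrak{gl}_{n_i}.$$
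When $q=1$ we write $\mu$ for $\mu_1$.
\end{defi}

The matrix $\mu_i(v)$ is Hermitian, and $\mu_i(uv)=u_i\mu_i(v)u_i^{-1}$ for $u \in K$. It is additive on orthogonal direct sums, and its values on $V^*$ are the negatives of its values on $V$. Its entries are real polynomial functions of $v$, so its rank is maximal outside a set of measure zero.

\begin{prop}
\label{rango}
Let $V$ be a complex representation of $\GL_n$. Then:
\begin{itemize}
\item[(i)] The maximal rank of $\mu$ is the number $r(V)$ in \eqref{erre}, and $r(V \oplus W)=\min\{n,r(V)+r(W)\}$.
\item[(ii)] If $r(V)<n$, or if $V$ or $V^*$ is polynomial, then all the matrices $\mu(v)$ of rank $r(V)$ have the same signature.
\end{itemize}
\end{prop}
\begin{proof}
Write $\tilde r(V)$ for the maximal rank of $\mu$. The two summands of $\mu(v)+\mu(w)$ can be independently diagonalized, permuted and rescaled by positive numbers. Hence
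$$\tilde r(V \oplus W)=\min\{n,\tilde r(V)+\tilde r(W)\}.$$
Note that $\tilde r(V)=0$ if and only if $V$ is trivial. Thus it is enough to prove that $\tilde r(V)=r(V)$ when $V$ is irreducible, with highest weight $\lambda \ne 0$.

Let $w_1, \ldots, w_l$ be distinct weights of $V$, no two of which differ by a root, and let $v_j$ be unit vectors of weight $w_j$. Then $\mu(\sum c_jv_j)$ is the diagonal matrix $\sum |c_j|^2w_j$. Choosing the $c_j$ general, we get
\begin{equation}
\label{supp}
\tilde r(V) \ge \# \bigcup_j \, {\rm supp}(w_j).
\end{equation}
In particular $\tilde r(V)=n$ if no entry of $\lambda$ is zero.

Suppose that $\lambda_1-\lambda_n \ge 2$. If $w$ and $w'=w-e_a+e_b$ are both permutations of $\lambda$, then $w_a=w_b+1$, as they have the same norm. Hence the sets $\{l : w_l \ge c\}$ and $\{l : w'_l \ge c\}$ are equal for every integer $c \ne w_a$. On the other hand, for $c=\lambda_1$ and for $c=\lambda_1-1$, the set $\{l : \lambda_l \ge c\}$ is a proper non-empty interval, which is moved by every non-trivial cyclic shift. Therefore \eqref{supp} applies to the $n$ cyclic shifts of $\lambda$, and $\tilde r(V)=n$.

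Up to duality, we are left with $V=\Lambda^pU$, $1 \le p \le n-1$. If $p=1$ or $p=n-1$, then ${\rm U}(n)$ is transitive on the unit sphere of $V$, so that $\tilde r(V)=p$. If $p=2$, viewing $v$ as a skew-symmetric matrix, $\mu(v)$ is a positive multiple of $v\bar v^{T}$, and $\tilde r(V)=2\lfloor n/2 \rfloor$. If $3 \le p \le n-2$, take the cyclic shifts of $\lambda$ by $0,2, \ldots, 2\lfloor n/2 \rfloor-2$. Any two of them differ in at least four entries and their supports cover $\{1, \ldots, n\}$, hence $\tilde r(V)=n$ by \eqref{supp}. This proves (i).

If $V$ is polynomial, its weights have non-negative entries. Then the diagonal entries of every $\mu(v)$ are non-negative and, by equivariance, $\mu(v)$ is positive semidefinite. Similarly it is negative semidefinite if $V^*$ is polynomial. The only other case in (ii) is $V' \cong U^{\oplus a} \oplus (U^*)^{\oplus b}$ with $r(V)=a+b$. Here $\mu(v)$ has at most $a$ positive and at most $b$ negative eigenvalues, and we are done.
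\end{proof}

\subsection{Sums of powers of linear forms}

The following lemma will be used for $P \otimes P^*$. The count of zeros in its proof is Sylvester's rule of signs, see \cite{re}. For even $p$, the invertibility of $A$ is also a case of results in \cite{dgm}.

\begin{lemma}
\label{sylv}
Let $2 \le n \le p$ and let $u_1< \ldots <u_n$ be real numbers. Consider the $n \times n$ matrices $A=((u_i-u_j)^p)$ and $A'=((u_i-u_j)^{p-1})$. We have:
\begin{itemize}
\item[(i)] If $n$ or $p$ is even, then $\det A \ne 0$.
\item[(ii)] If $n$ and $p$ are odd, then $\det A=0$ and $\tr(\adj(A)A') \ne 0$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $Ac=0$ with $0 \ne c \in \R^n$, and set $F=\sum_j c_j(x-u_jy)^p$. The $p$-th powers of at most $p+1$ pairwise non-proportional linear forms are linearly independent, so $F \ne 0$. For a non-zero real binary form $H$, let $z(H)$ be the number of its zeros in $\PP^1(\R)$, with multiplicity. Since $F(u_i,1)=0$ for all $i$, we have $z(F) \ge n$, and the number $l$ of non-zero $c_j$ is at least $2$.

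Let $D_j=u_j\partial_x+\partial_y$. It sends $(x-u_ay)^p$ to $p(u_j-u_a)(x-u_ay)^{p-1}$. Applying Rolle's theorem in coordinates in which $D_j$ is a partial derivative, we see that $z(D_jH) \ge z(H)-1$ whenever $D_jH \ne 0$. Let $a<b$ be consecutive among the indices with $c_j \ne 0$, and apply to $F$ the operators $D_j$ for the other $l-2$ such indices. We get
$$c'_a(x-u_ay)^{p-l+2}+c'_b(x-u_by)^{p-l+2},$$
where $c'_ac'_b$ has the sign of $c_ac_b$. This form has at most two real zeros, and it has two only if $p-l$ is even and $c_ac_b<0$. Thus $n \le z(F) \le l \le n$. It follows that $p-n$ is even, that the $c_j$ are all non-zero and alternate in sign, and that the $u_i$ are simple zeros and are the only real zeros of $f(x)=F(x,1)$. Then also the $f'(u_i)$ alternate in sign, so that
\begin{equation}
\label{alt}
p\,c^TA'c=\sum_i c_if'(u_i) \ne 0.
\end{equation}
If $p$ is even, then $A'$ is skew-symmetric, contradicting \eqref{alt}. Hence $p$ and $n$ are odd, and (i) follows.

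In case (ii) the matrix $A$ is skew-symmetric of odd size, hence singular. Its kernel is a line $\R c$, because no non-zero element of it has a zero entry. Then $\adj(A)$ is a non-zero multiple of $cc^T$, and we conclude by \eqref{alt}.
\end{proof}

\section{Generalities on generators of pulled back bundles}

This section is devoted to Theorem \ref{forster}. The argument is a local-to-global induction in the style of Brown and Gersten \cite{bg}. We need two classical facts about a noetherian ring $B$ of dimension at most $\delta$.

\begin{itemize}
\item (Bass \cite{ba}) If $(b_1, \ldots, b_M,b)$ is a unimodular row and $M \ge \delta+1$, then $(b_1+c_1b, \ldots, b_M+c_Mb)$ is unimodular for some $c_i \in B$. A unimodular row of length at least $\delta+2$ is the first row of an invertible matrix.
\item (Swan \cite[Thm.~1.1]{sw}) A stably free module of rank larger than $\delta$ over $B[v_1, \ldots, v_e]$ is extended from $B$.
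\end{itemize}

\begin{defi}
An \emph{affine model} of a scheme $X$ is an affine scheme $Y$ with a morphism $Y \to X$ which, Zariski locally on $X$, is the projection from a product with an affine space. For $j \ge 0$ we let $\tau_1, \ldots, \tau_j$ be the coordinates of $\A^j$, we set $\partial=\prod_{a=1}^j \tau_a(1-\tau_a)$ and we denote by $\partial \A^j$ the subscheme defined by $\partial$. It is empty for $j=0$.
\end{defi}

We begin with the local case.

\begin{lemma}
\label{locale}
Let $A$ be a noetherian ring of dimension at most $D$, let $B=A[\tau_1, \ldots, \tau_j]$ and $\bar B=B/(\partial)$, and let $v=(v_1, \ldots, v_e)$ be variables. If $M \ge N+D+j$, then every surjection $\varphi: \bar B[v]^M \to \bar B[v]^N$ lifts to a surjection $B[v]^M \to B[v]^N$.
\end{lemma}
\begin{proof}
We may assume that $j \ge 1$. We first lift the surjection $\varphi(0): \bar B^M \to \bar B^N$, by induction on $N$. As $M-N \ge \dim B$, its first row lifts to a unimodular row by Bass' theorem. If $N \ge 2$, after acting with $\GL_M(B)$ we may assume that this lift is $(1,0, \ldots, 0)$. Then the block obtained by deleting the first row and column is surjective over $\bar B$. We lift it by induction, and we lift the rest of the first column arbitrarily.

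The kernel of $\varphi$ is stably free of rank $M-N \ge D+j>\dim \bar B$. By Swan's theorem it is isomorphic to $(\ker \varphi(0))[v]$. Hence $\varphi=\varphi(0)\alpha$ for some $\alpha \in \GL_M(\bar B[v])$. Replacing $\alpha$ by $\alpha(0)^{-1}\alpha$, we may assume that $\alpha=1$ at $v=0$. It remains to lift $\alpha$ to $\GL_M(B[v])$.

Suppose that $\alpha=1$ at $v=0$ and on the faces $\tau_b=0$ and $\tau_b=1$ for all $b<a$. Regard $\gamma=\alpha_{|\tau_a=0}$ as an element of $\GL_M(B[v])$ independent of $\tau_a$. Let $\gamma' \in \GL_M(B[v])$ be obtained from $(\alpha\gamma^{-1})_{|\tau_a=1}$ by substituting $\tau_av$ for $v$. Then $\alpha\gamma^{-1}\gamma'^{-1}$ is $1$ at $v=0$ and on the faces $\tau_b=0$ and $\tau_b=1$ for all $b \le a$. After $j$ steps we reach a matrix which is $1$ on all the faces, hence is $1$. Thus $\alpha$ is a product of matrices that lift.
\end{proof}

\begin{prop}
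\label{estendi}
Let $X$ be a noetherian scheme of dimension at most $D$ with an ample line bundle, let $Y$ be an affine model of $X$ and let $\cE$ be a rank $N$ vector bundle on $X$. If $M \ge N+D+j$, then every surjection $\varphi: \cO^{\oplus M} \to \cE$ on $Y \times \partial \A^j$ extends to a surjection on $Y \times \A^j$.
\end{prop}
\begin{proof}
We use induction on $D$, for all $j$ at once, starting from the empty scheme. Say that an open subset $X' \subseteq X$ is \emph{good} if, for every affine scheme $Z$ and every morphism $Z \to Y \times_X X'$, the pull-back of $\varphi$ extends to a surjection on $Z \times \A^j$. The empty set is good and we must show that $X$ is. Let $X'$ be a maximal good open subset, and suppose that $X \setminus X'$ is not empty. Let $x$ be one of its generic points and let $T=\Spec \cO_{X,x}$.

Choose a Jouanolou torsor $J'$ over $X'$ and set $Y'=Y \times_X J'$. It is an affine model of $X'$ and a Jouanolou torsor over $Y \times_X X'$. As $X'$ is good, $\varphi$ extends to a surjection $\varphi'$ on $Y' \times \A^j$. By Lemma \ref{locale}, $\varphi$ extends to a surjection over $Y \times_X T$. Hence it extends to a surjection $\varphi''$ on $(Y \times_X X'') \times \A^j$, for some affine neighborhood $X''$ of $x$.

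The scheme $Y' \times_X T$ is an affine model of $T \setminus \{x\}$, which is quasi-affine of dimension at most $D-1$. Denote by $\sigma$ the last coordinate of $\A^{j+1}$. The map $(1-\sigma)\varphi'+\sigma\varphi''$ is surjective at every point of $(Y' \times_X T) \times \partial \A^{j+1}$. By induction its restriction extends to a surjection on $(Y' \times_X T) \times \A^{j+1}$. After shrinking $X''$, we get a surjection
$$\Phi(\sigma)=(1-\sigma)\varphi'+\sigma\varphi''+\sigma(1-\sigma)\,\partial\,\psi(\sigma)$$
on $(Y' \times_X X'') \times \A^{j+1}$. We claim that $X' \cup X''$ is good, and this will contradict the maximality of $X'$.

Let $Z=\Spec R$ map to $Y \times_X (X' \cup X'')$. The inverse images in $Z$ of $X \setminus X'$ and $X \setminus X''$ are disjoint. Hence there is $h \in R$ such that $\Spec R_h$ maps to $X'$ and $\Spec R_{1-h}$ maps to $X''$. Lift $\Spec R_h \to Y \times_X X'$ to $Y'$. Then $\varphi'$, $\varphi''$ and $\psi$ pull back to maps defined over $R_h[\tau]$, $R_{1-h}[\tau]$ and $R_{h(1-h)}[\tau,\sigma]$. Let $\varphi_0$ be any extension of $\varphi$ over $R[\tau]$, not necessarily surjective, and write
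$$\varphi'=\varphi_0+\partial\theta', \qquad \varphi''=\varphi_0+\partial\theta''.$$
Let $l$ be larger than the exponents of $h$ and $1-h$ in the denominators of $\theta'$, $\theta''$ and $\psi$. Let $\sigma_0$ be a polynomial in $h$ with integer coefficients such that $\sigma_0 \equiv 1$ modulo $h^l$ and $\sigma_0 \equiv 0$ modulo $(1-h)^l$. Then
$$(1-\sigma_0)\theta', \qquad \sigma_0\theta'', \qquad \sigma_0(1-\sigma_0)\psi(\sigma_0)$$
extend to maps $\theta_1,\theta_2,\theta_3$ over $R[\tau]$ that are divisible by $h$, by $1-h$ and by $h(1-h)$, respectively. The map $\varphi_0+\partial(\theta_1+\theta_2+\theta_3)$ extends $\varphi$. Its value at a point of $Z \times \A^j$ is the value of $\Phi(\sigma_0)$ if $h(1-h) \ne 0$, of $\varphi''$ if $h=0$, and of $\varphi'$ if $h=1$. Therefore it is surjective, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forster}]
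Apply Proposition \ref{estendi} with $j=0$ to a Jouanolou torsor over $X$, and lift $f$ to it.
\end{proof}

\section{Functors and their Segre classes}

The formula below is the main point of the paper. It combines two known devices: the expression of $h_j$ as a moment of a sum of exponential random variables (see for example \cite{bar}), and the character expansion of the Harish-Chandra--Itzykson--Zuber integral \cite{iz}.

Let $V$ be the complexification of $S$. We denote by ${\bf E}$ the integral over $V$ with respect to the Gaussian probability measure $\pi^{-N}e^{-|v|^2}dv$.

\begin{prop}
\label{gauss}
Let $k$ be a field. Then
$$s(S(\cU))=\sum_{\lambda_1, \ldots, \lambda_q} {\bf E}\Big[\prod_i s_{\lambda_i}(\mu_i(v))\Big] \prod_i \frac{f^{\lambda_i}}{|\lambda_i|!\,s_{\lambda_i}(1^{n_i})}\,s_{\lambda_i}(\cU_i),$$
where $\lambda_i$ runs over the partitions with at most $n_i$ parts and $f^\lambda>0$ is the number of standard tableaux of shape $\lambda$.
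\end{prop}
\begin{proof}
Let $w_1, \ldots, w_N$ be the weights of $S$, which are the same over $k$ and over $\CC$. By the splitting principle, $s_j(S(\cU))$ is obtained by evaluating the polynomial $h_j(w_1(x), \ldots, w_N(x))$ at the Chern roots of the $\cU_i$. To compute this polynomial, let $x=(x_1, \ldots, x_q)$ be a tuple of real diagonal matrices. In an orthonormal basis of weight vectors we have
$$\sum_i \tr(\mu_i(v)x_i)=\sum_{l=1}^N w_l(x)|v_l|^2.$$
The $|v_l|^2$ are independent and ${\bf E}[|v_l|^{2a}]=a!$. Thus the multinomial theorem gives
\begin{equation}
\label{acca}
h_j(w(x))=\frac{1}{j!}{\bf E}\Big[\Big(\sum_i \tr(\mu_i(v)x_i)\Big)^j\Big]=\sum_{j_1+ \ldots +j_q=j}{\bf E}\Big[\prod_i \frac{\tr(\mu_i(v)x_i)^{j_i}}{j_i!}\Big].
\end{equation}
As the measure is $K$-invariant, we may replace $\mu_i(v)$ by $u_i\mu_i(v)u_i^{-1}$ and average over $u \in K$. For $n \times n$ matrices we have $(\tr C)^j=\sum_{|\lambda|=j}f^\lambda s_\lambda(C)$, and Schur's lemma gives
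$$\int_{{\rm U}(n)}s_\lambda(uAu^{-1}B)\,du=\frac{s_\lambda(A)s_\lambda(B)}{s_\lambda(1^n)}.$$
Substituting in \eqref{acca} we get the formula.
\end{proof}

\begin{lemma}
\label{sotto}
Let $k$ be a field, let $I$ be as in Theorem \ref{main} and let $e=\sum_i r_it_i$. Then:
\begin{itemize}
\item[(i)] $s_j(S(\cU))=0$ for $j>e$.
\item[(ii)] $s_j(S(\cU)) \ne 0$ for $j=e-\sum_{i \in I}n_i$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition \ref{rango}(i), $s_{\lambda_i}(\mu_i(v))=0$ if $\lambda_i$ has more than $r_i$ parts. Also, $s_{\lambda_i}(\cU_i)=0$ if $\lambda_i$ has a part larger than $t_i$. Hence (i) follows from Proposition \ref{gauss}.

To see (ii), set $t'_i=t_i-1$ for $i \in I$ and $t'_i=t_i$ otherwise, and let $\lambda_i$ be the rectangle with $r_i$ rows of length $t'_i$. For almost all $v$, each $\mu_i(v)$ has rank $r_i$, and then $s_{\lambda_i}(\mu_i(v))$ is the $t'_i$-th power of the product of its non-zero eigenvalues. The sign of this non-zero real number does not depend on $v$. This is clear if $t'_i$ is even, and follows from Proposition \ref{rango}(ii) if $t'_i$ is odd. Therefore the basis element $\prod_i s_{\lambda_i}(\cU_i)$ has a non-zero coefficient in Proposition \ref{gauss}.
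\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from Lemmas \ref{sotto}(ii) and \ref{segre}(i).

We prove the upper bound by induction on $q \ge 0$. If $r_i=n_i$ for all $i$, it is Theorem \ref{forster} for $X=G$. So we may assume that $r_1<n_1$.

Filter $S$ by saturated subrepresentations with quotients $S_j$ that are irreducible over $\Q$. Extensions of projective modules split, so $S(P_1, \ldots, P_q) \cong \bigoplus_j S_j(P_1, \ldots, P_q)$. By \eqref{erre} we have $S_j \cong T_j \otimes A_j$ over $\Q$, where $A_j$ is a representation of $\prod_{i \ge 2}\G_{n_i}$ with $\G_{n_i}=\GL_{n_i}$, and $T_j$ is trivial or is one of ${\rm id}$, $\Lambda^2$, $\Lambda^{n_1-1}$ and their duals. The same holds over $\Z$, if we take for $A_j$ the highest $\GL_{n_1}$-weight space of $S_j$. In fact both lattices are the sum of the translates of this weight space by permutation matrices.

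Let $N_j=\rk T_j$. If $T_j$ is an exterior power, then $T_j(\cU_1)$ is globally generated on $\Gr(n_1,n_1+t_1)$. By Lemmas \ref{sotto}(i) and \ref{segre}(ii) there is a projective module $W_j$ of rank $r(T_j)t_1$ such that $T_j(P_1) \oplus W_j$ is free. Taking duals, this holds for every $j$. It follows that $S(P_1, \ldots, P_q)$ is a direct summand of $S'(P_2, \ldots, P_q)$, where
$$S'=\bigoplus_j A_j^{\oplus (N_j+r(T_j)t_1)}.$$
Since $r_1<n_1$, Proposition \ref{rango}(i) gives $r_1=\sum_j r(T_j)\rk A_j$. Thus $S'$ has rank $N+r_1t_1$. By induction, it is now enough to show that its invariants $r'_i$ satisfy $r'_i \le r_i$ for $i \ge 2$.

This is clear if $r_i=n_i$. Let $r_i<n_i$ and suppose that, for some $j$, $T_j$ is non-trivial and $\GL_{n_i}$ acts non-trivially on $A_j$. The non-trivial irreducible representations with $r<n$ in \eqref{erre} have dimension at least $n$, so $N_j \ge n_1$ and $\rk A_j \ge n_i$. Then $V_i$ has at least $n_1$ non-trivial irreducible summands and $V_1$ has at least $n_i$ of them. Proposition \ref{rango}(i) gives the contradiction $n_1 \le r_i<n_i \le r_1<n_1$. Hence $S$ and $S'$, as complex representations of $\GL_{n_i}$, differ only by trivial summands, and $r'_i=r_i$.
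\end{proof}

\begin{proof}[Proof of Corollary \ref{anelli}]
The scheme $G$ has dimension $d+1$ over $\Z$ and $d$ over a field. Apply Theorem \ref{forster} and, for the lower bound, Lemmas \ref{sotto}(ii) and \ref{segre}(i).
\end{proof}

\section{The functors $P \oplus P^*$ and $P \otimes P^*$}

Here $q=1$ and $t \ge 1$. When $t$ is odd, the integrand of Proposition \ref{gauss} can change sign. For $P \otimes P^*$ we replace it by another one that does not.

\begin{lemma}
\label{segend}
Let $n \ge 2$ and let $k$ be a field. If $d=nt$ is even, then $s_d(\cU \otimes \cU^*) \ne 0$. If $d$ is odd, then $s_d(\cU \otimes \cU^*)=0$ and $s_{d-1}(\cU \otimes \cU^*) \ne 0$.
\end{lemma}
\begin{proof}
Let $p=n+t-1$. By the orthogonality of Schur polynomials, the integral over $G$ of a symmetric power series $F$ in the Chern roots $x_1, \ldots, x_n$ of $\cU$ is the coefficient of $(x_1 \cdots x_n)^p$ in $\frac{1}{n!}F\prod_{i \ne j}(x_i-x_j)$. We have $s(\cU \otimes \cU^*)=\prod_{i,j}(1-x_i+x_j)^{-1}$. For $x$ near $0$, Cauchy's determinant gives
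$$\frac{\prod_{i \ne j}(x_i-x_j)}{\prod_{i,j}(1-x_i+x_j)}=\det\Big(\frac{1}{1-x_i+x_j}\Big)=\int_{\R_{>0}^n}\det\big(e^{x_i(u_i-u_j)}\big)\,e^{-u_1- \ldots -u_n}\,du.$$
The second equality is obtained by writing the $(i,j)$ entry as $\int_0^\infty e^{-u_i(1-x_i+x_j)}du_i$ and expanding. Multiply by $e^{\varepsilon(x_1+ \ldots +x_n)}$ and take the coefficient of $(x_1 \cdots x_n)^p$. We find
\begin{equation}
\label{cauchy}
\int_G s(\cU \otimes \cU^*)\,e^{\varepsilon c_1(\cU)}=\frac{1}{n!\,(p!)^n}\int_{\R_{>0}^n}\det\big((u_i-u_j+\varepsilon)^p\big)\,e^{-u_1- \ldots -u_n}\,du.
\end{equation}
In the notation of Lemma \ref{sylv}, the determinant is $\det A+\varepsilon p\tr(\adj(A)A')+O(\varepsilon^2)$. Its coefficients are symmetric functions of $u$, and the chamber $u_1< \ldots <u_n$ is connected. Hence a coefficient that never vanishes on this chamber has a non-zero integral. Since $d$ is odd if and only if $n$ and $p$ are odd, the lemma follows from Lemma \ref{sylv} by comparing the terms of order $0$ and $1$ in \eqref{cauchy}.
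\end{proof}

The next lemma is the only place where $\A^1$-homotopy theory is used.

\begin{lemma}
\label{eulero}
Let $n \ge 3$ and $t$ be odd, let $k$ be a field with ${\rm char}(k) \ne 2$ and let $S(P)=P \otimes P^*$. Then $g_k(S,t) \le d-1$.
\end{lemma}
\begin{proof}
We may assume that $k$ is a prime field, hence perfect. Let $J$ be a Jouanolou torsor over $G$. By Theorem \ref{forster} there is a bundle $\cW$ of rank $d$ on $J$ with $S(\cU)_{|J} \oplus \cW \cong \cO_J^{\oplus (N+d)}$. Its determinant is trivial, and $c_d(\cW)=0$ by Lemma \ref{segend}.

We recall Morel's splitting criterion \cite[Ch.~8]{mo}, \cite{ahw}. On a smooth affine $k$-scheme $J$, a bundle of rank $d \ge 3$ with trivialized determinant has a trivial summand of rank one if successive obstructions, lying in the groups $H^{i+1}_{\rm Nis}(J,\pi_i^{\A^1}(\A^d \setminus 0))$ for $i \ge d-1$, vanish. The coefficient sheaves are strictly $\A^1$-invariant. The first obstruction is, up to a unit, the Euler class in the Chow--Witt group $\widetilde{\CH}{}^d(J)$ \cite{af}.

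In our case these groups can be computed on $G$, so they are zero for $i \ge d$. It remains to consider the Euler class $e(\cW) \in \widetilde{\CH}{}^d(G)$. As $n+t$ is even, the canonical bundle of $G$ is a square, and there is a push-forward $\deg: \widetilde{\CH}{}^d(G) \to {\rm GW}(k)$ \cite{fa}. It is an isomorphism. Indeed, by localization and homotopy invariance applied to the Schubert cells, the source is generated over ${\rm GW}(k)$ by the cell of dimension $0$, whose degree is a unit.

Over $k(u)$, multiplication by $u$ is an automorphism of $\cW$ with determinant $u^d$, and $d$ is odd. Hence $\langle u \rangle \deg e(\cW)=\deg e(\cW)$ in ${\rm GW}(k(u))$. Taking the second residue at $u=0$, we find that $\deg e(\cW)$ is zero in the Witt group of $k$. Its rank is $\int_G c_d(\cW)=0$. Therefore $e(\cW)=0$ and $\cW \cong \cW' \oplus \cO_J$.

Now $S(\cU)_{|J} \oplus \cW'$ is the kernel of a surjection $\cO_J^{\oplus (N+d)} \to \cO_J$. Since $N \ge 2$, Proposition \ref{estendi}, with $\cE=\cO_G$ and $j=1$, gives a surjection on $J \times \A^1$ that joins it to a coordinate projection. Vector bundles on $J \times \A^1$ are pulled back from $J$ by Lindel's theorem \cite{li}. Thus $S(\cU)_{|J} \oplus \cW'$ is free, of rank $N+d-1$, and we conclude by \eqref{univ}.
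\end{proof}

\begin{proof}[Proof of Theorem \ref{due}]
Part (ii) follows from Theorem \ref{forster} and Lemmas \ref{segre}(i), \ref{segend} and \ref{eulero}.

For the lower bound in (i) we may replace $k$ by a residue field. Then $G=\PP^t$ and $s(\cU \oplus \cU^*)=(1-c_1(\cU)^2)^{-1}$ is non-zero in degree $2\lfloor t/2 \rfloor$. For the upper bound, let $M=2+2\lfloor t/2 \rfloor \ge t+1$ and choose a surjection $\pi: R^M \to P$. Let $\omega: (R^M)^* \to R^M$ be the standard alternating isomorphism. Then $\omega\pi^*: P^* \to R^M$ is a split injection, and $\pi\omega\pi^*=0$ because $P$ has rank one. Hence $P^*$ is a direct summand of $\ker \pi$, and $P \oplus P^*$ is a direct summand of $R^M$.
\end{proof}

\section{Examples}
\label{esempi}

In this section $k$ is an infinite field.

\begin{example}
Let $n=1$ and $S(P)=\bigoplus_{l=1}^N P^{\otimes a_l}$, with the $a_l \in \Z$ not all zero. Theorem \ref{main} gives $g_k(S,t)=t$ for even $t$. Here Lemma \ref{sotto}(ii) says that $h_t(a_1, \ldots, a_N) \ne 0$, which is a theorem of Hunter \cite{hu}. Thus that lemma may be viewed as a version of Hunter's theorem for $\GL_n$. For odd $t$, both bounds of Theorem \ref{main} are attained: the upper one by $P \oplus P$ and the lower one by $P \oplus P^*$.
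\end{example}

\begin{example}
Let $S(P_1,P_2)=\Hom(P_1,P_2)$. Then $V_1^*$ and $V_2$ are polynomial and $r_1=r_2=\min\{n_1,n_2\}$. Hence, for all $t_1$ and $t_2$, the optimal bound is
$$\gen \Hom(P_1,P_2) \le n_1n_2+(t_1+t_2)\min\{n_1,n_2\}.$$
\end{example}

\begin{example}
Let $S(P)=P \oplus P^*$ with $n \ge 3$. Then $r=2<n$, so $g_k(S,t)=2t$ for all $t$. That is, the obvious $2(n+t)$ generators cannot be reduced, in contrast with Theorem \ref{due}(i).
\end{example}

\section{On functors with vanishing Segre classes}

We finish with the proof of Theorem \ref{contro}. Now $G=\Gr(2,5)$ over $\CC$, and we identify its Chow ring with its integral cohomology. Let
$$a=c_1(\cU), \quad b=c_2(\cU), \quad \Delta=a^2-4b, \quad L=\det \cU, \quad \cE=\cU \otimes \cU^*.$$
The numbers $a^6$, $a^4b$, $a^2b^2$, $b^3$ are $5$, $2$, $1$, $1$, so that $\int_G \Delta^3=-35$. Also, $c(\cE)=1-\Delta$. From $[T_G]=5[\cU]-[\cE]$ we get the Pontryagin class $p_1(G)=5(a^2-2b)-2\Delta=3a^2-2b$. For $\alpha \in K^0(G)$, with Segre classes $s_j$, set
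$$\Theta(\alpha)=\int_G s_4\,(3a^2-2b-s_1^2+2s_2).$$

\begin{lemma}
\label{rok}
Let $S$ be a functor such that $s_1(S(\cU))$ is an odd multiple of $a$. If $g_k(S,3) \le 4$ for some field $k$ of characteristic $0$, then $\Theta(S(\cU)) \equiv 0 \pmod{48}$.
\end{lemma}
\begin{proof}
Let $J$ be a Jouanolou torsor defined over $\Q$. There is a surjection $\cO^{\oplus (N+4)} \to S(\cU)$ on $J_k$. It is defined over a finitely generated subfield of $k$, so there is one over $\CC$. Pull back the dual of its kernel by a differentiable section of $J(\CC) \to G(\CC)$. We get a differentiable complex vector bundle $F$ of rank $4$ on $G(\CC)$ with $c(F)=s(S(\cU))$.

The zero locus $Z$ of a transverse section of $F$ is a closed oriented four-manifold, of class $c_4(F)$ and with normal bundle $F_{|Z}$. It is spin, because $c_1(G)-c_1(F)=5a-s_1$ is even. By the theorems of Hirzebruch and Rokhlin \cite{ro}, $\int_Z p_1(Z)$ is three times the signature of $Z$, which is divisible by $16$. Finally,
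$$\int_Z p_1(Z)=\int_G c_4(F)\big(p_1(G)-c_1(F)^2+2c_2(F)\big)=\Theta(S(\cU)). \qedhere$$
\end{proof}

The congruence fails for the virtual class $\alpha_0=-[\cE]-[\cU^*]$. In fact $s(\alpha_0)=(1-\Delta)(1+a+b)$, so that
\begin{equation}
\label{virt}
s_1(\alpha_0)=a, \qquad s_5(\alpha_0)=s_6(\alpha_0)=0, \qquad \Theta(\alpha_0)=-8\int_G \Delta b^2=24.
\end{equation}
We will replace $\alpha_0$ by the class of a functor. The top two Segre classes will be adjusted by sums of line bundles of Prouhet--Tarry--Escott type.

\begin{proof}[Proof of Theorem \ref{contro}]
Let $Q=38400$, which is a multiple of $48$. The total Segre class induces a homomorphism from $K^0(G)$ to the finite multiplicative group $1+H^{>0}(G,\Z/Q)$. Let $e$ be the order of this group. Then
\begin{equation}
\label{cong}
s(\alpha_0+e\gamma) \equiv s(\alpha_0) \pmod Q \quad \text{for all } \gamma \in K^0(G).
\end{equation}
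Let $\nu$ be a large integer and let $\kappa=2^\nu$. The constants implied by $O(\,\cdot\,)$ will not depend on $\nu$.

For $j \in \{5,6\}$ and $0 \le i<j\nu$, write $2^i=k_1 \cdots k_j$, where each $k_l$ is a power of $2$ not exceeding $2^{\lceil i/j \rceil}$. Set, in $K^0(G)$,
$$B_{j,i}=\prod_{l=1}^j(L^{k_l}+L^{-k_l}), \qquad \Pi_{j,i}=\prod_{l=1}^j(L^{k_l}-L^{-k_l}), \qquad B=\sum_{j,i}B_{j,i}.$$
Since $a^7=0$, we have $\ch(\Pi_{j,i})=2^{i+j}a^j$. Each of $B_{j,i}$ and $B_{j,i} \pm \Pi_{j,i}$ is a sum of powers of $L$ with non-negative coefficients. Summing a geometric series gives $\ch_l(B)=O(\kappa^l)$ for $l \ge 1$, hence $s_l(eB)=O(\kappa^l)$. As $B$ is self-dual, $s(eB)$ is a product of factors $(1-m^2a^2)^{-1}$ with $m \in \Z$. In particular it has no terms of odd degree, and $\int_G s_6(eB) \ge 0$.

For an integer $z \ge 0$ let
$$\alpha(z)=(e-1)([\cE]+[\cU^*])+eB+ez[\cE], \qquad \sigma_5(z)=\int_G s_5(\alpha(z))\,a, \qquad \sigma_6(z)=\int_G s_6(\alpha(z)).$$
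Note that $\alpha(z)-\alpha_0$ is divisible by $e$ and that
\begin{equation}
\label{prod}
s(\alpha(z))=s(\cE \oplus \cU^*)^{e-1}\,s(eB)\,(1-\Delta)^{-ez}.
\end{equation}

\begin{claim}
\label{piccolo}
There is $z \ge 0$ such that $\sigma_5(z)=O(\kappa^4)$ and $\sigma_6(z)=O(\kappa^4)$.
\end{claim}
\begin{proof}
By \eqref{prod}, $\sigma_6$ is a cubic polynomial in $z$ with leading coefficient $-35e^3/6$, in which the coefficient of $z^l$ is $O(\kappa^{6-2l})$. Thus there is a positive integer $C$, independent of $\nu$, such that $\sigma_6(C\kappa^2)<0$. For $0 \le z \le C\kappa^2$ we have $\sigma_6(z+1)-\sigma_6(z)=O(\kappa^4)$. Moreover $\sigma_6(0)=\int_G s_6(eB)+O(\kappa^4)$, where the first summand is non-negative. Hence the least integer $z \ge 0$ with $\sigma_6(z)<0$ satisfies $z \le C\kappa^2$ and $\sigma_6(z)=O(\kappa^4)$.

For this $z$, the product of the last two factors of \eqref{prod} is $O(\kappa^l)$ in even degree $l$ and is zero in odd degree. The first factor does not depend on $\nu$. Therefore $\sigma_5(z)=O(\kappa^4)$.
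\end{proof}

Fix $z$ as in Claim \ref{piccolo}. By \eqref{virt} and \eqref{cong}, $\sigma_5(z)$ and $\sigma_6(z)$ are divisible by $Q$. Thus
$$y_5=-\frac{\sigma_5(z)}{3840}, \qquad y_6=-\frac{\sigma_6(z)+(e-1)\sigma_5(z)}{38400}$$
are integers, and $|y_j|<\kappa^j$ if $\nu$ is large enough. Write $y_j=\sum_{0 \le i<j\nu}\epsilon_{j,i}2^i$ with $\epsilon_{j,i} \in \{0,\pm 1\}$, and let
$$\alpha=\alpha(z)+\sum_{j,i}\epsilon_{j,i}\Pi_{j,i}.$$
Each term $\epsilon_{j,i}\Pi_{j,i}$ can be combined with a copy of $B_{j,i}$. Hence $\alpha=[S(\cU)]$, where $S$ is a direct sum of copies of $P \otimes P^*$, of $P^*$ and of powers of $\det P$.

Since $s=\exp\big(\sum_{l \ge 1}(l-1)!\ch_l\big)$, we have
$$s(\alpha)=s(\alpha(z))\,(1+768\,y_5a^5+7680\,y_6a^6).$$
Using $s_1(\alpha(z))=-(e-1)a$ and $a^6=5$, we get
$$\int_G s_5(\alpha)\,a=\sigma_5(z)+3840\,y_5=0, \qquad \int_G s_6(\alpha)=\sigma_6(z)-3840(e-1)y_5+38400\,y_6=0.$$
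As $H^{10}(G,\Z) \cong \Z$, this says that $s_5(\alpha)=s_6(\alpha)=0$. On the other hand, $s_l(\alpha)=s_l(\alpha(z))$ for $l \le 4$. By \eqref{virt} and \eqref{cong}, $s_1(\alpha)$ is an odd multiple of $a$ and $\Theta(\alpha) \equiv 24 \pmod{48}$. Then $g_k(S,3) \ge 5$ by Lemma \ref{rok}.
\end{proof}

\begin{remark}
The parity of $t$ is essential in Theorem \ref{contro}. By Theorem \ref{main} and Lemma \ref{sotto}, the answer to (C) over an infinite field is positive whenever $I=\emptyset$, and in particular for every functor when all $t_i$ are even.
\end{remark}

\end{document}
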